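\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{The best uniform exponent in the gradient estimate for the insulated conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Between two insulators at distance $\varepsilon$ in $\bR^n$, $n\ge3$, the electric field is $O(\varepsilon^{-1/2+\beta})$. Li and Yang proved this with an unspecified $\beta>0$, uniformly over inclusions with given curvature bounds. We show that the best such $\beta$ is comparable to $L^{-1/2}$, where $L$ is the ratio of the bounds on the relative curvatures times the ellipticity ratio. The estimate needs only $C^{1,\gamma}$ boundaries and a convex gap of quadratic growth. For $L$ close to $1$ we find the best $\beta$ exactly and prove that it is attained.
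\end{abstract}

\section{Introduction and main results}

Take two bodies which lie compactly inside a bounded domain $\Omega\subset\bR^n$ and meet only at the origin. Pull them apart by a distance $\varepsilon$ along their common normal, the $x_n$-axis, and call the resulting inclusions $D_1$ and $D_2$. If they are insulators, the potential in $\widetilde\Omega=\Omega\setminus\overline{D_1\cup D_2}$ solves
\begin{equation}\label{global}
\left\{\begin{aligned}
\dv(a\nabla u)&=0&&\text{in }\widetilde\Omega,\\
a\nabla u\cdot\nu&=0&&\text{on }\partial D_1\cup\partial D_2,\\
u&=\varphi&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
The problem is to find how fast $\nabla u$ can grow as $\varepsilon\to0$.

In the plane the rate is $\varepsilon^{-1/2}$ \cite{AKLLL,AKL}. Bao, Li and Yin \cite{BLY} proved this upper bound in every dimension. For two balls in $\bR^3$, Yun \cite{Y} found a smaller rate on the shortest segment between them. Li and Yang \cite{LY} then obtained the bound $\varepsilon^{-1/2+\beta}$, with some $\beta>0$, for all relatively strictly convex $C^2$ inclusions and all $n\ge3$. Weinkove \cite{W} gave an explicit $\beta$ for balls when $n\ge4$.

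Sharp exponents are known when the gap is a quadratic form up to an error $O(|x'|^{2+\gamma})$. For a positive function $p$ on $\bS^{n-2}$, let $\lambda_1(p)$ be the first nonzero eigenvalue of
\begin{equation}\label{eig}
-\dv_{\bS^{n-2}}(p\nabla_{\bS^{n-2}}Y)=\lambda_1\,p\,Y,
\end{equation}
and let $\alpha(p)$ be the positive root of $\alpha^2+(n-1)\alpha=\lambda_1(p)$. If $a(0)=I$ and $p$ is the quadratic form of the gap, the exponent is $\beta=\alpha(p)/2$. This is due to Dong, Li and Yang \cite{DLY1,DLY2}; the endpoint for general $p$ is due to Li and Zhao \cite{LZ}. See \cite{Ch} for another proof for balls, and \cite{DY} for a survey.

These results do not identify the best $\beta$ in the theorem of Li and Yang. Their constants depend on $C^{2,\gamma}$ norms, whereas those in \cite{LY} depend only on $C^2$ norms. Under a $C^2$ bound, the principal curvatures and directions may change at every scale between $\sqrt\varepsilon$ and $1$, so that no single eigenvalue problem describes the gap. This paper concerns the best exponent in that generality.

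Write $x=(x',x_n)$, and suppose that near the origin $\widetilde\Omega$ is given by $\Omega_{R_0}$, where
\[
\Omega_r=\Big\{-\frac\varepsilon2+g(x')<x_n<\frac\varepsilon2+f(x'),\ |x'|<r\Big\}.
\]
Here $f,g\in C^{1,\gamma}(\{|x'|\le R_0\})$ with $0<\gamma<1$, and $f,g,\nabla f,\nabla g$ vanish at $0'$. The matrix $a\in C^\gamma$ is symmetric, with $0<\lambda\le a\le\Lambda$. For the gap $h=f-g$ and constants $0<\kappa\le K$ we consider the hypothesis
\begin{equation}\label{H1}
h\text{ is convex},\qquad \frac\kappa2|x'|^2\le h(x')\le\frac K2|x'|^2,
\end{equation}
and the stronger hypothesis
\begin{equation}\label{H2}
\kappa I\le\nabla^2h\le KI\quad\text{in the sense of distributions.}
\end{equation}
The assumptions of \cite{LY} imply \eqref{H2}. In both cases we put
\[
L=\frac{\Lambda K}{\lambda\kappa},\qquad \alpha_L=\alpha\big(1+(L-1)\xi_1^2\big),\quad \xi\in\bS^{n-2}.
\]
With $\Gamma_\pm$ the top and bottom of $\Omega_{R_0}$, the local problem is
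\begin{equation}\label{local}
\dv(a\nabla u)=0\ \text{ in }\Omega_{R_0},\qquad a\nabla u\cdot\nu=0\ \text{ on }\Gamma_+\cup\Gamma_-.
\end{equation}

\begin{theorem}\label{thm1}
For $n\ge3$ there is $c_n>0$, depending only on $n$, with the following property. Assume \eqref{H1}, and let $\beta=c_nL^{-1/2}$. Then every solution $u\in H^1(\Omega_{R_0})$ of \eqref{local} satisfies
\begin{equation}\label{main}
|\nabla u(x)|\le C\|u\|_{L^\infty(\Omega_{R_0})}(\varepsilon+|x'|^2)^{-1/2+\beta}
\end{equation}
for $x\in\Omega_{R_0/2}$ and $0<\varepsilon<1$. The constant $C$ depends only on $n,\lambda,\Lambda,\kappa,K,R_0,\gamma$ and upper bounds for $\|a\|_{C^\gamma}$, $\|f\|_{C^{1,\gamma}}$, $\|g\|_{C^{1,\gamma}}$.
\end{theorem}

\begin{theorem}\label{thm2}
For $n\ge3$ there is $L_0=L_0(n)>1$ such that, if \eqref{H2} holds and $L\le L_0$, then \eqref{main} holds with $\beta=\alpha_L/2$, and with $C$ depending on the same quantities.
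\end{theorem}

In Section 5 we check that quadratic gaps rule out every $\beta>\alpha_L/2$, and that $\alpha_L\le C_nL^{-1/2}$. This gives the following description of the best exponent.

\begin{corollary}\label{cor}
Let $\beta^*(n,L)$ be the supremum of those $\beta$ for which \eqref{main} holds for all data satisfying \eqref{H2} with ratio $L$. Then
\[
c_nL^{-1/2}\le\beta^*(n,L)\le\frac{\alpha_L}2\le C_nL^{-1/2}\qquad\text{for all }L\ge1.
\]
If $L\le L_0(n)$, then $\beta^*(n,L)=\alpha_L/2$ and the supremum is attained.
\end{corollary}

\begin{remark}
Suppose that all boundaries and $\varphi$ are $C^{1,\gamma}$. The maximum principle and Schauder estimates away from the origin turn \eqref{main} into the bound $\|\nabla u\|_{L^\infty(\widetilde\Omega)}\le C\|\varphi\|_{C^{1,\gamma}}\varepsilon^{-1/2+\beta}$ for \eqref{global}.
\end{remark}

\begin{remark}
The proof in \cite{LY} takes $\beta$ from the Harnack inequality for measurable coefficients, whose constant is exponentially large in a power of the ellipticity ratio. For general equations in dimension at least three, the resulting loss in the H\"older exponent is real \cite{G}. The power $L^{-1/2}$ comes from convexity, and Theorem \ref{thm1} is false without it; see Remark \ref{nonconvex}.
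\end{remark}

\begin{remark}
We conjecture that $\beta^*(n,L)=\alpha_L/2$ for every $L$. For $L>L_0(n)$ we prove this only up to a factor depending on $n$. We have not computed $c_n$ or $L_0(n)$.
\end{remark}

Section 2 reduces \eqref{main}, with no loss in the exponent, to a H\"older estimate for $\dv(h\nabla v)=0$ in $\bR^{n-1}$. Sections 3 and 4 contain the proofs of Theorems \ref{thm1} and \ref{thm2}. Section 5 treats optimality. Throughout, $d=n-1\ge2$, and $B_r$ denotes a ball in $\bR^d$.

\section{A reduction lemma}

In this section we use the two bounds in \eqref{H1}, but of convexity only its consequence $|\nabla h(x')|\le C|x'|$. We start with the local estimate of \cite{BLY,LY}, and check that $C^{1,\gamma}$ boundaries suffice for it.

\begin{lemma}\label{rough}
Let $u$ solve \eqref{local}, $x_0\in\Omega_{R_0/2}$ and $\delta=(\varepsilon+|x_0'|^2)^{1/2}$. Then
\[
|\nabla u(x_0)|\le C\delta^{-1}\osc_{\Omega_{R_0}\cap\{|x'-x_0'|<\delta/4\}}u .
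\]
\end{lemma}

\begin{proof}
If $\delta$ is bounded below, this is the Schauder estimate. For small $\delta$ put
\[
z'=\frac{x'-x_0'}{\delta},\qquad z_n=\delta\,\frac{x_n+\varepsilon/2-g(x')}{\varepsilon+h(x')}.
\]
The region becomes $\{|z'|<1/4,\ 0<z_n<\delta\}$. The Jacobian matrix of $z\mapsto x/\delta$ differs from the identity only in its last row, which is
$(\nabla g+\delta^{-1}z_n\nabla h,\ \delta^{-2}(\varepsilon+h))$.
Here $\varepsilon+h$ is comparable to $\delta^2$, and $|\nabla h|\le C\delta$. So this matrix and its inverse are bounded in $C^\gamma$ as functions of $z$.

Repeated even reflection gives a uniformly elliptic equation in a cylinder of unit size, whose coefficients are bounded in $C^\gamma$ on each of many flat horizontal layers. For such equations the interior gradient is bounded by the $L^2$ norm of the solution, with a constant independent of the number of layers. This is \cite[Lemma 2.1]{LY}, which is based on \cite{LN}. Apply it to $u-u(x_0)$.
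\end{proof}

Next we average across the gap, following \cite{DLY1,DLY2}. Write $a(0)e_n/a^{nn}(0)=(b,1)$ and introduce coordinates $(y,\tau)$ by
\[
x=\big(y,-\varepsilon/2+g(y)\big)+\tau(b,1).
\]
Let $\sqrt\varepsilon\le R\le R_1$, where $R_1$ is a small constant. The part of the gap with $|y|<R$ is
\[
U_R=\{|y|<R,\ 0<\tau<H(y)\},\qquad\text{where }H=\varepsilon+f(y+Hb)-g(y).
\]
By the implicit function theorem,
\begin{equation}\label{H}
H=(\varepsilon+h)(1+O(R^\gamma)),\qquad\nabla H=O(R^\gamma)\qquad\text{in }B_R.
\end{equation}
In $U_R$ we have $|x'-y|\le CR^2$, and the coefficient matrix becomes $\operatorname{diag}(\bar a,a^{nn}(0))+O(R^\gamma)$. Here $\bar a$ is defined by $\bar a\zeta\cdot\zeta=\min_s a(0)(\zeta,s)\cdot(\zeta,s)$, so $\lambda\le\bar a\le\Lambda$. The reduced equation is
\begin{equation}\label{reduced}
\dv(h\bar a\nabla v)=0\quad\text{in }B_R.
\end{equation}
By a solution we mean a bounded weak solution in $H^1(B_R,|y|^2dy)$. Solutions satisfy the maximum principle and are $C^1$ away from $0$.

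Let $\bar u(y)=\int_0^1u(y,sH(y))\,ds$, and let $v_R$ solve \eqref{reduced} with $v_R=\bar u$ on $\partial B_R$. Put
\[
\omega(R)=\osc_{U_R}u,\qquad \mathcal E(R)=\omega(R)+\Big(R^{-d}\int_{U_R}|\nabla u|^2\Big)^{1/2}.
\]
Caccioppoli's inequality gives $\mathcal E(R)\le C\omega(2R)$.

\begin{lemma}\label{approx}
There is $\mu=\mu(n,\gamma)>0$ such that, with $e(R)=(R+\sqrt\varepsilon/R)^\mu$, every solution $u$ in $U_R$ satisfies
\[
|u(y,\tau)-v_R(y)|\le Ce(R)\mathcal E(R)\qquad\text{for }R/8\le|y|\le R/2.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E(R)=1$, $w=\bar u-v_R$ and $\|w\|^2=\int_{B_R}h|\nabla w|^2$. We test the equation for $u$ with $\phi=\phi(y)\in H^1_0(B_R)$ and use \eqref{H}. This gives
\begin{equation}\label{averaged}
\Big|\int_{B_R}H\bar a\nabla\bar u\cdot\nabla\phi\Big|\le CR^\gamma\int_{U_R}|\nabla u||\nabla\phi|.
\end{equation}
Let $\rho=(R\sqrt\varepsilon)^{1/2}$, and let $\zeta$ be a standard cutoff supported in $B_\rho$ and equal to $1$ on $B_{\rho/2}$. By Hardy's inequality $\int w^2\le C\|w\|^2$, we have $\|\zeta w\|\le C\|w\|$. The equation for $v_R$ gives
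\[
\lambda\|w\|^2\le\int h\bar a\nabla\bar u\cdot\nabla(\zeta w)+\int h\bar a\nabla\bar u\cdot\nabla((1-\zeta)w).
\]
For the first term, Caccioppoli's inequality gives $\int_{B_\rho}h|\nabla\bar u|^2\le C\int_{U_\rho}|\nabla u|^2\le C\rho^d$. For the second we use \eqref{averaged}, together with $H=h(1+O(R^\gamma+\sqrt\varepsilon/R))$ outside $B_{\rho/2}$. Hence
\[
\Big(\fint_{B_R}w^2\Big)^{1/2}\le CR^{-d/2}\|w\|\le C\big(R^\gamma+\sqrt\varepsilon/R+(\rho/R)^{d/2}\big).
\]
For $R/16<|y|<3R/5$, Lemma \ref{rough} and interior estimates give $|\nabla u|+|\nabla w|\le C/R$. Interpolation now bounds $|w|$ by $Ce(R)$ on the smaller annulus. Finally, $|u-\bar u|\le CR$ there.
\end{proof}

\begin{lemma}\label{reduction}
Let $0<\alpha\le1$. Suppose that, for $0<\rho\le R\le R_1$, all solutions of \eqref{reduced} satisfy
\begin{equation}\label{decay}
\osc_{B_\rho}v\le C(\rho/R)^\alpha\osc_{B_R}v.
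\end{equation}
Then every solution $u$ in $U_R$ satisfies $\omega(\rho)\le C(\rho/R)^\alpha\omega(R)$ for $\sqrt\varepsilon\le\rho\le R\le R_1$. Consequently \eqref{main} holds with $\beta=\alpha/2$.
\end{lemma}

\begin{proof}
Let $r_k=2^{-k}R$ and $v_k=v_{r_k}$, as long as $r_k\ge\sqrt\varepsilon$. By Lemma \ref{approx}, $|v_{k+1}-v_k|\le Ce(r_k)\omega(r_{k-1})$ on $\partial B_{r_{k+2}}$, and hence in $B_{r_{k+2}}$. On $\{|y|=r_{j+1}\}$ write
\[
u=v_1+\sum_{k=1}^{j-1}(v_{k+1}-v_k)+(u-v_j).
\]
Apply \eqref{decay} to $v_1$ and to each term of the sum, and then the maximum principle to $u$. The numbers $\omega_j=2^{j\alpha}\omega(r_j)$ satisfy
\[
\omega_{j+1}\le C\omega_0+C\sum_{k=1}^je(r_k)\omega_{k-1}.
\]
Since $\sum e(r_k)\le C$, the discrete Gronwall inequality gives $\omega_j\le C\omega_0$. Lemma \ref{rough} then yields \eqref{main}.
\end{proof}

The substitution $y=\bar a^{1/2}x$ turns $\bar a$ into the identity and replaces $\kappa,K$ by $\lambda\kappa,\Lambda K$. It affects only the constant in \eqref{decay}. We may also multiply $h$ by a constant, or replace it by $R^{-2}h(R\,\cdot)$. In Sections 3 and 4 we therefore study
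\[
\cL v:=\dv(h\nabla v)=0\quad\text{in }B_1\subset\bR^d,
\]
and we write $x=(x_1,y)\in\bR\times\bR^{d-1}$.

\section{Proof of Theorem \ref{thm1}}

By Section 2, it suffices to prove the following proposition and take $\theta=L^{-1/2}$.

\begin{proposition}\label{prop1}
Let $h\in C^1(B_1)$ be convex, with $\theta^2|x|^2\le h\le|x|^2$. Then every solution of $\cL u=0$ satisfies
\[
\osc_{B_r}u\le C(d,\theta)\,r^{c(d)\theta}\osc_{B_1}u,\qquad0<r<1.
\]
\end{proposition}

The plan is as follows. If the oscillation hardly decays at some scale, then $u$ is near its supremum on one half-space and near its infimum on an almost opposite one (Lemma \ref{half}). The current between them forces a definite amount of decay (Lemma \ref{cross}). We then show that this amount is at least $c\theta$ on average over the scales.

In this section $c$ and $C$ never depend on $\theta$. Lemmas \ref{exit}--\ref{cross} hold for any convex $C^1$ function $h\ge0$ vanishing exactly at $0$, and we use them after dilations and after multiplying $h$ by constants. Put $E_t=\{h\le t\}$. We need three elementary facts.
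\begin{enumerate}
\item[(F1)] If $h(z)\le h(x)$, then $\nabla h(x)\cdot(x-z)\ge0$. Each $x$ lies on the boundary of a half-space in which $h\ge h(x)$.
\item[(F2)] Away from $0$ we have $\cL\log h=\Delta h\ge0$ and, for $\sigma>0$, $\cL h^\sigma\ge\sigma^2h^{\sigma-1}|\nabla h|^2$, in the sense of distributions.
\item[(F3)] If $v\ge0$ is a solution and $v\ge k$ wherever $h\ge T$, then $\min(v,k)$ is a supersolution for the weight $\min(h,T)$. Where $h\ge t>0$, it therefore satisfies the weak Harnack inequality \cite[Theorem 8.18]{GT}, with a constant depending only on $d$ and $T/t$.
\end{enumerate}

We first construct two barriers. A slab is the region between two parallel hyperplanes.

\begin{lemma}\label{exit}
For $0<\sigma\le1$ there is $\eta=\eta(d,\sigma)>0$ with the following property. Let $\cO\subset B_1(\bar x)$ be open, with $0<h\le T$ on $\overline\cO$. Suppose that $\cO\cap E_{2^{-j}T}$ lies in a slab of width $w_j$, and that $\sum_{j\ge0}2^{\sigma j}w_j\le\eta$. Then there is $G=P+\frac14(h/T)^\sigma$, with $|\nabla P|\le3$, such that $\cL G\ge0$ in $\cO$ and, on $\overline\cO$,
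\[
|G|\le1,\qquad G\ge\tfrac14\ \text{ in }B_{1/2}(\bar x),\qquad G<0\ \text{ on }\partial B_1(\bar x).
\]
\end{lemma}

\begin{proof}
Take $T=1$, and discard the $j$ for which the set is empty. Let $F_j$ be the function of the signed distance to the midplane of the $j$-th slab such that $F_j(0)=F_j'(0)=0$, $F_j''=1$ in the slab, and $F_j''=0$ outside. In $\cO$ the sum $F=\sum2^{\sigma j}F_j$ satisfies
\[
0\le F\le2\eta,\qquad|\nabla F|\le\eta,\qquad\Delta F\ge\tfrac12h^{-\sigma}.
\]
Let $N=4d+18\sigma^{-2}$, $\eta=1/(16N)$ and $P=\frac12-|x-\bar x|^2+NF$. The pointwise bounds follow. With $s=|\nabla h|/h$, (F2) gives
\[
h^{-1}\cL G\ge-2d+\tfrac N2h^{-\sigma}-3s+\tfrac{\sigma^2}4h^\sigma s^2\ge-2d+\big(\tfrac N2-\tfrac9{\sigma^2}\big)h^{-\sigma}\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{climb}
In the cylinder $\{|x_1|\le1,\ |y|\le7d\}$, suppose that $h\le t$ on the face $x_1=-1$. Let $A\ge2$, and let $v\ge0$ be a solution with $v\ge1$ on the face $x_1=1$ and on $\{h\ge At\}$. Then $v\ge c/\log A$ at each point of the axis $y=0$ where $h\ge2t$. The same holds in any congruent cylinder.
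\end{lemma}

\begin{proof}
Let $\Psi=e^{x_1+1}-|y|^2/(2d)$ and $\cO=\{|x_1|<1,\ \Psi>0,\ t<h<At\}$. In $\cO$ we have $|y|\le4\sqrt d$, $\Delta\Psi\ge0$, $\partial_1\Psi\ge1$ and $|\nabla_y\Psi|\le3$. Applying (F1) with $z$ on the face $x_1=-1$ gives
\[
(x_1+1)\partial_1h\ge(7d-|y|)|\nabla_yh|\ge6|\nabla_yh|.
\]
So $\nabla h\cdot\nabla\Psi\ge0$ in $\cO$, and
\[
\cL\Big(\Psi\log\frac ht\Big)=\Psi\Delta h+\Big(2+\log\frac ht\Big)\nabla h\cdot\nabla\Psi+h\log\frac ht\,\Delta\Psi\ge0.
\]
On $\partial\cO$ we have $\Psi\log(h/t)\le e^2(\log A)\,v$. By the maximum principle this also holds in $\cO$. Since $\Psi\ge1$ on the axis, the lemma follows.
\end{proof}

The next lemma shows that an approximate maximum of $h^\sigma/v$ controls both $h$ and $v$ on a half-space.

\begin{lemma}\label{half}
Let $0<\sigma\le1$, $D\ge1$ and $R\ge4$. Let $v>0$ be a solution with $v\ge h^\sigma/D$ in $B_{2R}$, and suppose that $h(z)=v(z)=1$ for some $z\in\overline B_1$. Then there is a unit vector $\nu$ such that
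\[
1\le h\le C\quad\text{and}\quad v\le C\qquad\text{on }\{x\cdot\nu\ge2,\ |x|\le R\},
\]
where $C=C(d,\sigma,D,R)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a first ball.} Let $A=(4D)^{1/\sigma}$, so that $v\ge4$ where $h\ge A$. Define
\[
w=\Big(\frac{\log(Ah)}{2\log A}-\frac v4\Big)_+\ \text{ where }A^{-1}<h<A,\qquad w=0\ \text{ elsewhere}.
\]
This function is continuous, $0\le w\le1$ and $w(z)=1/4$. By (F2) it is a subsolution for the uniformly elliptic weight $\min(\max(h,A^{-1}),A)$.

Suppose that $h(z')\ge2$, where $|z'-z|\le\rho\le1/(2A)$. Then $h(z+A(z'-z))\ge A$ by convexity. By (F1), $w$ vanishes on a half-space within distance $A\rho$ of $z$. The weak Harnack inequality in dyadic balls about $z$ gives $w(z)\le C\rho^\mu$, where $C,\mu>0$ depend only on $d$ and $A$. This is impossible for small $\rho$.

Hence $h\le2$ in $B_\rho(z)$ for some $\rho=\rho(d,A)$. By convexity $h\ge1/2$ in $B_{\rho/2}(z)$, and by Harnack's inequality $v\le C$ in $B_{\rho/4}(z)$. Choose $\nu$ so that $h\ge1$ on $\Pi=\{(x-z)\cdot\nu\ge0\}$, and put $r=\rho/16$. Then $h,v\le C$ on $B_r(z+3r\nu)$.

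\emph{Step 2: enlarging a ball.} Let $s=(7d+1)^{-2}$. We claim that if $B_{3r}(p)\subset\Pi\cap B_{2R}$ and $h,v\le t$ on $B_r(p)$, then $h,v\le C(t)$ on $B_{(1+s/2)r}(p)$.

Use coordinates in which $p=0$ and $r=1$. Let $M$ be the maximum of $h$ on $\overline B_{1+s}$, and suppose that $M\ge2t$. By (F1), after a rotation, $h\ge M$ for $x_1\ge1+s$. On the other hand $h\le t$ on the disc $\{x_1=1-s,\ |y|\le(7d+1)s\}\subset B_1$. Also $v\ge M^\sigma/D$ where $h\ge M$. Lemma \ref{climb}, dilated by $s$, gives
\[
v\ge k:=\frac{cM^\sigma}{D\log M}\quad\text{on }Q\cap\{h\ge2t\},\qquad Q=\{|x_1-1|<2s,\ |y|<s\}.
\]
In $Q$ we have $h\ge1$, and $v\ge k$ on the quarter of $Q$ where $x_1\ge1+s$. So (F3) gives $c(t)k\le v(1-s,0)\le t$, and thus $M\le C(t)$. Harnack's inequality in $B_{1+s}$ now bounds $v$, which proves the claim.

Finally, move the center from $z+3r\nu$ to any point of the required set along a segment, in steps of length at most $sr/2$. The claim applies at each step, and the number of steps is bounded.
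\end{proof}

We measure the size of $h$ at scale $r$ by
\[
m(r)=\inf\{t:\ |E_t\cap B_r|\ge8^{-d}|B_r|\}.
\]
This function is nondecreasing, because $E_t$ is star-shaped about $0$. In the next two lemmas $Z=\{|x_1|\le N_0,\ |y|\le N_0\}$, with $N_0=7d+20$.

\begin{lemma}\label{slices}
Suppose that $E_t\cap Z\subset\{|x_1|<1\}$, and that the projection of $E_t\cap Z$ to $\bR^{d-1}$ contains $\{|y|\le1\}$. Let $\ell=\ell(t)\le2$ be the length of $E_t\cap\{y=0\}$. Then $m(\ell)\le t$, and there is an affine function $\phi_t$ with $|\phi_t(0)|\le1$ and $|\nabla\phi_t|\le2$ such that
\[
0\le\phi_t(y)-x_1\le(1+|y|)\ell\qquad\text{on }E_t\cap Z.
\]
\end{lemma}

\begin{proof}
The upper and lower boundaries of $E_t\cap Z$ are a concave and a convex graph. Let $\phi_t$ and $\phi_t^-$ be their supporting affine functions at $y=0$. On the unit disc $\phi_t\ge-1$ and $\phi_t-\phi_t^-\ge0$. At $0$ we have $0\le\phi_t\le1$ and $\phi_t-\phi_t^-=\ell$. The assertions about $\phi_t$ follow.

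The set $E_t$ contains a segment of the $x_1$-axis of length $\ell/2$ with an end at $0$. It also contains $\frac\ell4(E_t\cap Z\cap\{|y|\le1\})$. Taking midpoints, we find in $E_t\cap B_\ell$ a segment of length $\ell/4$ over each $y$ with $|y|\le\ell/8$. Hence $|E_t\cap B_\ell|\ge8^{-d}|B_\ell|$.
\end{proof}

\begin{lemma}\label{cross}
Let $C_1\ge1$ and $A\ge2$. Let $u\ge0$ be a solution in $Z$, and suppose that in $Z$:
\begin{enumerate}
\item[(a)] $h\le A$ everywhere, $h\ge1$ for $|x_1|\ge1$, and $h\le C_1$ for $x_1\le-1$;
\item[(b)] $m(s)\ge s^{30}/C_1$ for $0<s\le2$;
\item[(c)] $u\ge1/2$ for $x_1\ge1$, and $u\le\delta$ for $x_1\le-1$.
\end{enumerate}
Let $q=\max_{|y|\le1}\min_{|x_1|\le1}h(x_1,y)$. Then
\[
\delta\ge\frac{c(d,C_1)}{\log A}\Big(1+\int_0^2\frac{ds}{m(s)+q}\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $C_1$. Let $T=2C_1$. By Lemma \ref{climb},
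\begin{equation}\label{wall}
u\ge k:=c/\log A\quad\text{on }\big(\{h\ge T\}\cup\{x_1\ge1\}\big)\cap Z\cap\{|y|\le20\}.
\end{equation}
We may assume that $\delta/k$ is smaller than any given constant.

\emph{Step 1: where to cross.} The function $\min_{|x_1|\le1}h(x_1,y)$ is convex in $y$. So it is at least $q$ on a half-space meeting the closed unit disc, and hence on a disc $\{|y-\bar y|\le3\}$ with $|\bar y|\le4$. Let $Z'$ be the part of $Z$ over this disc. For $t<\min(q,1)$ the set $E_t\cap Z'$ is empty. For $q\le t<1$, Lemma \ref{slices} and (b) give
\begin{equation}\label{thin}
E_t\cap Z'\subset\{0\le\phi_t(y)-x_1\le8\ell(t)\},\qquad\ell(t)\le(C_1t)^{1/30}.
\end{equation}
Let $b\le1/10$ be a small constant, and define $t_b$ by $8(C_1t_b)^{1/30}=b/4$. Put $\tau=x_1-\phi_{t_b}(y)$ if $t_b\ge q$, and $\tau=x_1$ otherwise. Then
\begin{equation}\label{sides}
h\ge t_b\quad\text{on }Z'\cap\{|\tau|>b/4\}.
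\end{equation}
Let $\bar x$ be the point with $y=\bar y$ and $\tau=0$, and set
\[
\cO=B_1(\bar x)\cap\{|\tau|<b,\ h<T\}.
\]
By \eqref{thin}, $\cO\cap E_{2^{-j}T}$ lies in a slab of width $\min(2b,C2^{-j/30})$, with $C$ independent of $b$. Fix $b$ so small that Lemma \ref{exit} applies with $\sigma=1/60$, and let $G$ be the resulting barrier.

\emph{Step 2: the two sides.} By \eqref{wall} and \eqref{sides}, (F3) applies in each of the convex sets $Z'\cap\{\pm\tau>b/4\}$. These contain $Z'\cap\{\pm x_1\ge16\}$. On the upper side we obtain, after decreasing $k$ by a constant factor,
\begin{equation}\label{upper}
u\ge k\quad\text{on }\overline B_1(\bar x)\cap\big(\{\tau\ge b\}\cup\{h\ge T\}\big).
\end{equation}
On the lower side we have $h<T$ in $\overline B_2(\bar x)\cap\{\tau\le-b/3\}$. Otherwise (F1) and \eqref{wall} would give $u\ge k$ on a half-ball of radius $b/100$, and (F3) would give $\delta\ge ck$. So $\cL$ is uniformly elliptic in this set, and by convexity $\nabla h$ is bounded on its interior subsets. By (F3) and (c), the integral of $\min(u,k)$ over this set is at most $C\delta$. Harnack's inequality and the interior gradient estimate now give
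\begin{equation}\label{lower}
u+|\nabla u|\le C\delta,\quad|\nabla G|\le C\qquad\text{on }\overline B_1(\bar x)\cap\{\tau\le-b/2\}.
\end{equation}

\emph{Step 3: the current.} We use the classical substitution $u/G$, as in Picone's identity. Let $w=(1-u/(kG))_+$ where $G>0$, and $w=0$ elsewhere. Since $u>0$ on $\overline\cO$, the function $w$ is Lipschitz. By \eqref{upper} it vanishes on $\partial\cO\setminus\{\tau=-b\}$. Let $\zeta(\tau)$ be a cutoff with $\zeta(-b)=0$ and $\zeta=1$ for $\tau\ge-b/2$. In $\cO$,
\[
\dv\big(h(G\nabla u-u\nabla G)\big)=-u\cL G\le0,
\]
and $G\nabla u-u\nabla G=-kG^2\nabla w$ where $w>0$. Testing with $w\zeta$ and using \eqref{lower}, we obtain
\begin{equation}\label{energy}
k\int_\cO\zeta hG^2|\nabla w|^2\le\int_\cO wh(G\nabla u-u\nabla G)\cdot\nabla\zeta\le C\delta.
\end{equation}
Fix $y$ with $|y-\bar y|\le1/10$. Follow the $x_1$-direction from $\tau=-b/2$ to the first exit from $\cO$. Along this segment $G\ge1/4$, and $w$ drops from at least $1/2$ to $0$. By \eqref{thin} and $m(\ell(t))\le t$, the integral of $1/h$ over the segment is at most
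\[
1+\int_{\min(q,1)}^1\frac{8\ell(t)}{t^2}\,dt\le1+8\int_0^2\frac{ds}{\max(m(s),q)}=:\mathcal R.
\]
By the Cauchy--Schwarz inequality, the integral of $h|\partial_1w|^2$ over the segment is at least $1/(4\mathcal R)$. Integrating in $y$ and using \eqref{energy} gives $\delta\ge ck/\mathcal R$.
\end{proof}

We return to the hypotheses of Proposition \ref{prop1}. Define
\[
X(r)=\frac{r^2}{m(r)},\qquad I(r)=\theta r\int_0^r\frac{ds}{m(s)+\theta^2r^2}.
\]
The bounds on $h$ give $1\le X(r)\le64\theta^{-2}$.

\begin{lemma}\label{window}
Let $N\ge1$ and $r\le1/2$. Suppose that
\begin{equation}\label{good1}
m(s)\ge(s/2r)^{10}m(r)\quad\text{for }0<s\le r,
\end{equation}
and that
\begin{equation}\label{good2}
I(r)\le NX(r)^{1/2}.
\end{equation}
Then there is an integer $1\le J\le C(1+|\log\theta|)$ such that
\[
\osc_{B_{2^{-J}r}}u\le\big(1-c(d,N)\,\theta J^2X(r)^{1/4}\big)\osc_{B_r}u.
\]
\end{lemma}

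\begin{proof}
Rescale so that $r=1$, $\inf_{B_1}u=0$ and $\sup_{B_1}u=1$, and write $X=X(1)$. Let $2W(t)$ be the least width of a slab containing $E_t\cap B_1$. Then $W(t)\le\min(1,\sqrt t/\theta)$ and $W(1)=1$. Hence
\[
Y:=\sup_{t>0}\frac{W(t)^{102}}t\in[1,\theta^{-2}].
\]
Choose $t_*$ with $W(t_*)^{102}\ge Yt_*/2$. Since $t_*\ge\theta^2W(t_*)^2$, we have
\begin{equation}\label{Wstar}
W(t_*)^{10}\ge c\theta^{1/5}.
\end{equation}
Let $\sigma=10^{-3}$, $J=\lceil\sigma\log_2Y\rceil+J_0$ and $r_0=2^{-J}$, where $J_0=J_0(d)$ is a large integer. Thus $r_0\le Y^{-\sigma}$, and once $J_0$ is fixed, $r_0\ge cY^{-\sigma}\ge c\theta^{2\sigma}$.

Put $\delta=1-\osc_{B_{r_0}}u$, which is positive by the strong maximum principle. We must show that $\delta\ge c\theta J^2X^{1/4}$. As $\theta X^{1/4}\le C\theta^{1/2}$, this holds in particular if
\begin{equation}\label{enough}
\delta\ge c\theta^{1/4}.
\end{equation}

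\emph{Step 1: leaving the set where $h$ is small.} Let $v_0=u+\delta$, $v_1=1-u+\delta$, and
\[
\Phi_i(s)=\sup_{B_s}h^\sigma/v_i,\qquad i=0,1.
\]
By the maximum principle, $v_i\le2\delta$ at some $\bar x\in\partial B_{r_0}$. Let $T=c\,r_0^{102}/Y$ with $c=c(d)$ small. Since $W(t)\le(Yt)^{1/102}$, Lemma \ref{exit}, with exponent $1/204$, applies to $B_{r_0/2}(\bar x)\cap\{h<T\}$. Comparing $v_i$ with the barrier, we find a point of $B_{2r_0}$ where $h\ge T$ and $v_i\le8\delta$. (If $h(\bar x)\ge T$, take $\bar x$ itself.) Since $T^\sigma\ge cr_0^2$,
\begin{equation}\label{Phi}
cr_0^2/\delta\le\Phi_i(s)\le1/\delta\qquad\text{for }2r_0\le s\le1,
\end{equation}
with $c$ independent of $J_0$.

\emph{Step 2: choosing a scale.} Let $\Phi=\Phi_0\Phi_1m$. By \eqref{good1} and \eqref{Phi}, $\Phi(1)\le r_0^{-15}\Phi(2r_0)$ if $J_0$ is large. Let $\rho$ minimize $s^{-30}\Phi(s)$ among dyadic $s\in[2r_0,1]$. Comparison with $s=1$ gives $\rho\ge\sqrt{r_0}$. All three factors of $\Phi$ are nondecreasing, so
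\begin{equation}\label{doubling}
\Phi_i(s)\ge(s/2\rho)^{30}\Phi_i(\rho),\qquad m(s)\ge c(s/\rho)^{30}m(\rho)
\end{equation}
for $2r_0\le s\le\rho$. The second inequality also holds for $s<2r_0$, by \eqref{good1} and $(s/\rho)^2\le2s$.

Fix a large $R=R(d)\ge12N_0$ and put $r_1=\rho/(2R)$. We take $J_0$ so large that $r_1\ge2r_0$. Let $\Phi_i(r_1)$ be attained at $z_i\in\overline B_{r_1}$, and let $t_i=h(z_i)$. By \eqref{Phi} and $v_i\ge\delta$,
\[
v_i(z_i)\le C\delta r_0^{-2},\qquad t_i^\sigma\ge cr_0^2.
\]
By \eqref{doubling}, Lemma \ref{half} applies at scale $r_1$ with $D=(4R)^{30}$. It gives unit vectors $\nu_i$ such that
\[
t_i\le h\le Ct_i,\quad v_i\le\delta':=C\delta r_0^{-2}\qquad\text{on }P_i=\{x\cdot\nu_i\ge2r_1,\ |x|\le Rr_1\}.
\]

\emph{Step 3: crossing.} If $\delta'\ge1/2$, then \eqref{enough} holds. Otherwise $P_0$ and $P_1$ are disjoint, since $v_0+v_1\ge1$. This forces $|\nu_0+\nu_1|\le4/R$. After exchanging $u$ with $1-u$ if necessary, and rotating, we may assume $t_0\le t_1$ and $\nu_1=e_1$. Put $r_2=6r_1$. Within $B_{Rr_1}$, the set $P_1$ contains $\{x_1\ge r_2\}$ and $P_0$ contains $\{x_1\le-r_2\}$. For large $R$, the slab between them has density less than $8^{-d}$ in $B_{Rr_1}$, while $P_0$ has density more than $8^{-d}$. Thus $t_0\le m(Rr_1)\le Ct_0$, and by \eqref{good1},
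\begin{equation}\label{t0}
cr_0^{10}m(1)\le t_0\le m(\rho)\le m(1).
\end{equation}
We apply Lemma \ref{cross} to $h(r_2\,\cdot)/t_0$ and $u(r_2\,\cdot)$, with $\delta'$ in place of $\delta$. Here $A=2/t_0$, so $\log A\le CJ$. Hypothesis (b) follows from \eqref{doubling} and \eqref{t0}. In the present variables the conclusion implies
\begin{equation}\label{gain}
\delta\ge\frac{cr_0^3}J\Big(1+m(1)\int_0^1\frac{ds}{m(s)+q}\Big)^{-1},\qquad
q=\max_{|y|\le r_2}\min_{|x_1|\le r_2}h\ge\theta^2r_0^2.
\end{equation}
The lower bound for $q$ uses $d\ge2$.

\emph{Step 4: absorbing the powers of $r_0$.} Let $t=\max(t_*,q)$. We claim that
\begin{equation}\label{dichotomy}
t\ge c\,m(1)\big(r_0W(t_*)\big)^{10}.
\end{equation}
If $t\ge t_0$, this follows from \eqref{t0}. If $t<t_0$, Lemma \ref{slices} shows that $E_t\cap B_{r_2}$ lies in a slab of width $2\ell$, where $m(\ell)\le t$. This set contains $r_2(E_{t_*}\cap B_1)$, so $\ell\ge r_0W(t_*)$. Now \eqref{good1} gives the claim.

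If $t=q$, then \eqref{Wstar}, \eqref{gain} and \eqref{dichotomy} give $\delta\ge cr_0^{14}\theta^{1/5}$, which implies \eqref{enough}.

If $t=t_*$, then \eqref{dichotomy} gives
\[
Y\le2W(t_*)^{102}/t_*\le CXr_0^{-10}\le CXY^{10\sigma}.
\]
So $Y\le CX^2$ and $r_0\ge cX^{-2\sigma}$. By \eqref{good2} and $X\le64\theta^{-2}$, the bracket in \eqref{gain} is at most $CNr_0^{-2}\theta^{-1}X^{-1/2}$. Since $J^3\le C/r_0$, we conclude that
\[
\delta\ge c\,\theta J^2r_0^6X^{1/2}\ge c\,\theta J^2X^{1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $r_j=2^{-j}$ and $X_j=X(r_j)$. Fix $M$, and put $S=\sum_{j=1}^MX_j^{1/4}\ge M$. We show that the scales satisfying \eqref{good1} and \eqref{good2} carry a fixed part of $S$. Below, $C_\theta$ depends only on $d$ and $\theta$.

If \eqref{good1} fails at $r_j$, then $X_{j+i}>2^{8i}X_j$ for some $i\ge1$. The contribution of these $j$ to $S$ is at most
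\[
\sum_{i\ge1}4^{-i}\sum_{j=1}^MX_{j+i}^{1/4}\le S/3+C_\theta.
\]
Next, with $z_{ij}=\theta r_j/\sqrt{m(r_i)}$, a dyadic decomposition of the integral gives
\[
I(r_j)\le\sum_{i>j}X_i^{1/2}\frac{z_{ij}}{1+z_{ij}^2}.
\]
For fixed $i$ the $z_{ij}$ form a geometric progression. So $\sum_{j\le M}(z_{ij}/(1+z_{ij}^2))^{1/2}$ is bounded by an absolute constant. For $i>M$ it is also at most $C_\theta2^{(M-i)/2}$, because $z_{ij}\ge\theta2^{i-j}$. Hence
\[
\sum_{j=1}^MI(r_j)^{1/2}\le C_2S+C_\theta
\]
with an absolute constant $C_2\ge1$. Take $N=9C_2^2$. Then the $j$ at which \eqref{good2} fails also contribute at most $S/3+C_\theta$. The remaining set $\mathcal G$ of indices satisfies
\[
\sum_{j\in\mathcal G}X_j^{1/4}\ge M/3-C_\theta.
\]

For $j\in\mathcal G$ let $J_j\le\bar J=C(1+|\log\theta|)$ be given by Lemma \ref{window}; we take $\bar J$ to be an integer. We may assume that $u$ is not constant on $B_{r_{M+\bar J}}$. With $g_i=\log(\osc_{B_{r_i}}u/\osc_{B_{r_{i+1}}}u)\ge0$, that lemma gives
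\[
c\theta X_j^{1/4}\le J_j^{-2}\sum_{i=j}^{j+J_j-1}g_i\le\sum_{i=j}^{M+\bar J-1}\frac{g_i}{(i-j+1)^2}.
\]
Summing over $\mathcal G$ yields $\sum_{i<M+\bar J}g_i\ge c\theta M-C_\theta$. This proves the proposition, and with it Theorem \ref{thm1}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Put $\eta=L-1$. By Section 2 we may assume that in $B_1$
\begin{equation}\label{w}
h=\tfrac12|x|^2+\eta w,\qquad0\le\nabla^2w\le I,\qquad w(0)=0,\quad\nabla w(0)=0.
\end{equation}
For small $\eta$ we must prove that solutions of $\cL v=0$ satisfy
\begin{equation}\label{goal2}
\osc_{B_r}v\le Cr^{\alpha_L}\osc_{B_1}v.
\end{equation}
We describe the slowest solutions by a system of ordinary differential equations in $\log r$. At each scale we compare $w$ with $(x\cdot e)^2/2$, where $e$ is the direction of the solution at that scale. The next lemma shows that the first-order gain in this comparison controls the errors.

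\begin{lemma}\label{stability}
Let $z=w-x_1^2/2$, and let $\bar z$ be its average over the group $O(1)\times O(d-1)$ acting on $(x_1,y)$. Put
\[
\cD(r)=\fint_{B_r}(1-\partial_{11}w+\Delta_yw)\in[0,d].
\]
Then
\begin{gather}
\fint_{\bS^{d-1}}z(r\xi)(1-d\xi_1^2)\,d\xi\ge cr^2\cD(r/2)\qquad(r<1),\label{first}\\
\sup_{B_r}|\bar z|\le Cr^2\cD(5r),\qquad\sup_{B_r}|z|\le Cr^2\cD(5r)^{1/2}\qquad(r\le1/5).\label{errors}
\end{gather}
\end{lemma}

\begin{proof}
Let $P(r)$ be the left side of \eqref{first}. The divergence theorem and $\Delta_{\bS^{d-1}}\xi_1^2=2(1-d\xi_1^2)$ give
\[
(r^dP)'=\frac{r^{d+1}}d\fint_{B_r}(\Delta z-d\,\partial_{11}z)\ge\frac{r^{d+1}}d\cD(r).
\]
Since $r^d\cD(r)$ is nondecreasing, integration gives \eqref{first}.

For \eqref{errors}, rescale to $r=1$ and write $\cD=\cD(5)$. The function $\bar z=\bar z(x_1,\rho)$, where $\rho=|y|$, is even and concave in $x_1$, and radial and convex in $y$. So it is nonincreasing in $|x_1|$ and nondecreasing in $\rho$. By Fubini's theorem there are $s_0,\rho_0\in[2,3]$ with
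\[
\int_0^3|\partial_{11}\bar z(x_1,\rho_0)|\,dx_1+\int_{|y|<3}\Delta_y\bar z(s_0,|y|)\,dy\le C\cD.
\]
Thus $|\partial_1\bar z(\cdot,\rho_0)|$ and $|\partial_\rho\bar z(s_0,\cdot)|$ are at most $C\cD$ on $[0,3]$. It follows that
\[
\bar z(0,2)\le\bar z(0,\rho_0)\le\bar z(s_0,\rho_0)+C\cD\le\bar z(s_0,0)+C\cD\le\bar z(2,0)+C\cD.
\]
Since $\bar z(0)=0$, monotonicity gives $|\bar z|\le C\cD$ for $|x_1|,\rho\le2$.

The function $\tilde w=|x|^2/2-w$ satisfies the same conditions as $w$, and
\[
z=w-x_1^2/2=|y|^2/2-\tilde w.
\]
The restrictions $w(0,\cdot)$ and $\tilde w(\cdot,0)$ are convex and nonnegative, and their spherical means up to radius $2$ are at most $C\cD$. So both are at most $C\cD$ on the unit ball. Also $0\le w(x-\nabla w)\le w-|\nabla w|^2/2$, so $\sqrt{2w}$ is $1$-Lipschitz, and likewise $\sqrt{2\tilde w}$. Hence in $B_1$
\[
\sqrt{2w}\le|x_1|+C\sqrt\cD,\qquad\sqrt{2\tilde w}\le|y|+C\sqrt\cD.
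\]
These two inequalities give $|z|\le C\sqrt\cD$.
\end{proof}

Write $x=e^t\xi$. From now on $\nabla$ and $\dv$ refer to the cylinder $\bR\times\bS^{d-1}$. The equation becomes
\begin{equation}\label{cyl}
\dv\big(e^{dt}(1+\psi)\nabla v\big)=0,
\end{equation}
where $\psi=2\eta e^{-2t}w(e^t\xi)\in[0,\eta]$ for $t<0$. We set $\psi=0$ for $t\ge0$.

We recall the usual weighted theory for $\psi=0$, which goes back to Kondrat'ev \cite{K}. The separated solutions are $e^{\mu t}Y_k(\xi)$, where $Y_k$ is a spherical harmonic of degree $k$ and $\mu^2+d\mu=k(k+d-2)$. The positive root for $k=1$ is $\alpha_1$. Fix $\sigma>0$ so that no other root lies within $3\sigma$ of $\alpha_1$. Let $L^2_\mu=e^{\mu t}L^2$. If $\mu$ is not a root and $F\in L^2_\mu$, then
\begin{equation}\label{model}
\dv(e^{dt}\nabla v)=\dv(e^{dt}F)
\end{equation}
has a solution with $\|\nabla v\|_{L^2_\mu}\le C_\mu\|F\|_{L^2_\mu}$, unique up to constants. This follows by expanding in spherical harmonics and taking the Fourier transform in $t$. If $F$ lies in two such spaces, the two solutions differ by separated solutions with exponents between the two weights. In particular, the weights $-d/2$ and $\alpha_1-\sigma$ give the same gradient.

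For $j=1,2,3$ let $\cX_j=e^{\alpha_1t+j\sigma|t|}L^2$. Call a solution of \eqref{cyl} on the whole cylinder \emph{slow} if $\nabla v\in\cX_1$. We identify solutions that differ by a constant. For any bounded function $\psi$ on the cylinder, write $\psi^t=\psi(t+\cdot,\cdot)$ and
\[
[\psi]=\int_\bR e^{-\sigma|s|}\|\psi\|_{L^\infty((s-1,s)\times\bS^{d-1})}\,ds,\qquad
Q_\psi(s)=\frac d{d+2\alpha_1}\fint\psi(s,\xi)(I-d\,\xi\otimes\xi)\,d\xi.
\]

\begin{lemma}\label{ode}
There are $\eta_0(d)>0$ and a $d\times d$ matrix $M(\psi)$, defined and smooth for $\|\psi\|_\infty<\eta_0$ and equivariant under $O(d)$, with the following properties. To each slow solution $v$ corresponds a curve $A(t)\in\bR^d$ such that
\begin{equation}\label{A}
A'(t)=M(\psi^t)A(t),\qquad c|A(t)|\le\|\nabla v(t+\cdot,\cdot)\|_{\cX_1}\le C|A(t)|.
\end{equation}
The correspondence commutes with translations in $t$, and $v\mapsto A(0)$ is a linear bijection. Moreover $M(0)=\alpha_1I$ and
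\begin{equation}\label{derivatives}
DM(0)\phi=\frac\sigma2\int_\bR e^{-\sigma|s|}Q_\phi(s)\,ds,\qquad|D^2M(\psi)(\phi_1,\phi_2)|\le C[\phi_1][\phi_2].
\end{equation}
\end{lemma}

\begin{proof}
Given $F\in\cX_j$, split it at $t=0$ and solve \eqref{model} for the two parts in $L^2_{\alpha_1\pm j\sigma}$. For $\psi=0$, the only solutions of \eqref{cyl} with gradient in $\cX_3$ are $e^{\alpha_1t}q\cdot\xi$, $q\in\bR^d$. So \eqref{model} has exactly one solution with $\nabla v\in\cX_j$ and $\fint v(0,\xi)\xi\,d\xi=0$. Denote its gradient by $\mathcal KF$. The operator $\mathcal K$ is bounded on each $\cX_j$. For small $\|\psi\|_\infty$, the slow solutions are therefore given by
\[
\nabla v=(I+\mathcal K\psi)^{-1}\nabla(e^{\alpha_1t}q\cdot\xi),\qquad q\in\bR^d.
\]
Multiplication by $\phi$ maps $\cX_j$ to $\cX_{j+1}$ with norm at most $C[\phi]$. So the first and second derivatives of $\nabla v$ with respect to $\psi$ are bounded in $\cX_3$ by $C[\phi_1]|q|$ and $C[\phi_1][\phi_2]|q|$, respectively.

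Let $V(t)=\fint\big((1+\psi)\partial_tv+(d+\alpha_1)v\big)\xi\,d\xi$. Testing \eqref{cyl} with the components of $\xi$, and using $\alpha_1(d+\alpha_1)=d-1$, we find
\[
V'=\alpha_1V+\fint\psi\big(\nabla_{\bS^{d-1}}v-(d+\alpha_1)\partial_tv\,\xi\big)\,d\xi.
\]
Put $A_0(t)=\int_0^1e^{-\alpha_1s}V(t+s)\,ds$. Both $A_0(0)$ and $A_0'(0)$ are bounded linear functions of $\nabla v\in L^2((0,1)\times\bS^{d-1})$, with coefficients affine in $\psi$. For $\psi=0$ we have $A_0(0)=(d+2\alpha_1)q/d$, so $q\mapsto A_0(0)$ is invertible for small $\psi$. By translation invariance, $A_0'=M_0(\psi^t)A_0$ for a matrix $M_0$. Substituting $v=e^{\alpha_1t}q\cdot\xi$ in the formula for $V'$ gives
\[
M_0(0)=\alpha_1I,\qquad DM_0(0)\phi=\int_0^1Q_\phi(s)\,ds.
\]

It remains to change the kernel in this formula. Let $k'=1_{(0,1)}-\frac\sigma2e^{-\sigma|s|}$ and $k(-\infty)=0$, so that $|k(s)|\le Ce^{-\sigma|s|}$. Put $T(\psi)=I+\int kQ_\psi\,ds$ and $A(t)=T(\psi^t)A_0(t)$. Then \eqref{A} holds with
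\[
M(\psi)=\Big(T(\psi)M_0(\psi)-\int k'Q_\psi\,ds\Big)T(\psi)^{-1},
\]
and \eqref{derivatives} follows by differentiation. Every step commutes with $O(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: the quadratic model.} Fix a unit vector $e$, and choose coordinates with $e=e_1$. Let $F(\psi)=e\cdot M(\psi)e$ and $\psi_e=\eta\xi_1^2$. Both are invariant under $O(1)\times O(d-1)$. By equivariance, $e$ is an eigenvector of $M(\psi_e)$, with eigenvalue $\mu=F(\psi_e)=\alpha_1+O(\eta)$.

Since $\psi_e$ does not depend on $t$, the slow solution with $A(0)=e$ satisfies $\nabla v(t+s,\cdot)=e^{\mu s}\nabla v(t,\cdot)$. So it has the form $e^{\mu t}Y(\xi)$. Then $Y$ is an eigenfunction of the problem \eqref{eig} for $p=1+\eta\xi_1^2$, with the nonzero eigenvalue $\mu^2+d\mu$. Hence, for small $\eta$,
\begin{equation}\label{modelvalue}
\alpha_L\le F(\psi_e)\le\alpha_1+\sigma.
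\end{equation}

\emph{Step 2: slow solutions.} Now let $\psi$ be the function determined by $w$. Fix $t\le0$, put $\phi=\psi^t-\psi_e$, and let $\bar\phi$ be its average over $O(1)\times O(d-1)$. We have $|\phi|\le\eta$ everywhere, and $\phi(s,\xi)=2\eta r^{-2}z(r\xi)$ when $r=e^{t+s}<1$. Let
\[
\cD_*=\int_{-\infty}^{-t}e^{-\sigma|s|}\cD(e^{t+s})\,ds.
\]
The range $s>-t-2$ has total weight $O(e^{\sigma t})$. So Lemma \ref{stability}, \eqref{derivatives} and the Cauchy--Schwarz inequality give
\[
DF(0)\phi\ge c\eta\cD_*-C\eta e^{\sigma t},\qquad\eta[\bar\phi]+[\phi]^2\le C\eta^2(\cD_*+e^{\sigma t}).
\]
By invariance, $DF(0)\phi$ and $DF(\psi_e)\phi$ do not change when $\phi$ is replaced by $\bar\phi$. By \eqref{derivatives} they therefore differ by at most $C\eta[\bar\phi]$. Taylor's formula at $\psi_e$ yields
\[
F(\psi^t)\ge F(\psi_e)+DF(0)\phi-C\eta[\bar\phi]-C[\phi]^2\ge\alpha_L+(c\eta-C\eta^2)\cD_*-Ce^{\sigma t}.
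\]
The constants depend only on $d$. Thus, for small $\eta$,
\[
e\cdot M(\psi^t)e\ge\alpha_L-Ce^{\sigma t}\qquad\text{for all unit vectors }e\text{ and all }t\le0.
\]
Taking $e=A(t)/|A(t)|$ gives $(\log|A|)'\ge\alpha_L-Ce^{\sigma t}$. By \eqref{A}, every slow solution satisfies
\begin{equation}\label{slow}
\|\nabla v\|_{L^2((t-1,t+1)\times\bS^{d-1})}\le Ce^{\alpha_Lt}\|\nabla v\|_{\cX_1},\qquad t\le0.
\end{equation}

\emph{Step 3: general solutions.} Let $v$ be a solution in $B_1$ with $|v|\le1$. Let $\zeta(t)$ be a cutoff equal to $1$ for $t\le-2$ and to $0$ for $t\ge-1$. Testing the equation with $\zeta$ shows that $e^{dt}(1+\psi)\nabla v\cdot\nabla\zeta$ has integral zero. It is therefore the divergence of an $L^2$ field supported in $-2\le t\le-1$. With Caccioppoli's inequality this gives
\begin{equation}\label{cutoff}
\dv\big(e^{dt}(1+\psi)\nabla(\zeta v)\big)=\dv(e^{dt}F_0),
\end{equation}
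where $F_0$ is supported in $-2\le t\le-1$ and $\|F_0\|_{L^2}\le C$.

For $\mu=-d/2$ and $\mu=\alpha_1\pm\sigma$, a Neumann series gives a unique solution $v_\mu$ of the equation in \eqref{cutoff} with $\nabla v_\mu\in L^2_\mu$, and its norm is at most $C$. Since $v$ has finite energy, $\zeta v=v_{-d/2}$. The series for $-d/2$ and $\alpha_1-\sigma$ agree term by term, so also $\zeta v=v_{\alpha_1-\sigma}$. Hence $\zeta v-v_{\alpha_1+\sigma}$ is slow, and its gradient has norm at most $C$ in $\cX_1$. By \eqref{slow} and \eqref{modelvalue},
\[
\|\nabla v\|_{L^2((t-1,t+1)\times\bS^{d-1})}\le Ce^{\alpha_Lt},\qquad t\le-3.
\]
As $\bS^{d-1}$ is connected, Poincar\'e's inequality and local boundedness give $\osc_{\partial B_r}v\le Cr^{\alpha_L}$. The maximum principle gives \eqref{goal2}, and Lemma \ref{reduction} completes the proof.
\end{proof}

\section{Optimality of the exponents}

For quadratic gaps, lower bounds were proved in \cite{DLY1,DLY2,LZ} when a first eigenfunction is odd in one variable. Section 2 gives a short proof of the local version that we need, with no such condition.

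\begin{proposition}\label{sharp}
Let $p>0$ be smooth on $\bS^{n-2}$. Let $a=I$, $h(x')=\frac12|x'|^2p(x'/|x'|)$ and $f=-g=h/2$. If $R_0$ is small, then for all small $\varepsilon$ there is a solution of \eqref{local} with
\[
\|u\|_{L^\infty(\Omega_{R_0})}\le C,\qquad\|\nabla u\|_{L^\infty(\Omega_{C\sqrt\varepsilon})}\ge c\,\varepsilon^{(\alpha(p)-1)/2},
\]
where $c,C>0$ are independent of $\varepsilon$.
\end{proposition}

\begin{proof}
Let $\alpha=\alpha(p)$, and let $Y$ solve \eqref{eig} with $\int pY^2=1$. Separation of variables shows that solutions of \eqref{reduced} satisfy \eqref{decay}, and that $\int p\,v(r\xi)Y\,d\xi$ is a multiple of $r^\alpha$; see \cite[Lemma 2.2]{DLY2}. The proof of the oscillation estimate in Lemma \ref{reduction} works for any fixed $\alpha>0$.

Let $u$ solve \eqref{local} with $u=Y(x'/R_0)$ on $|x'|=R_0$. The maximum principle, and comparison of energies with $|x'|Y(x'/|x'|)/R_0$, give $\mathcal E(R_0)\le C$. Let $r_k=2^{-k}R_0\ge\sqrt\varepsilon$. By Lemma \ref{reduction}, $\mathcal E(r_k)\le C2^{-k\alpha}$, with $C$ independent of small $R_0$. Put
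\[
b_k=2^{k\alpha}\int_{\bS^{n-2}}p\,\bar u(r_k\xi)Y\,d\xi.
\]
Then $b_0=1$, and Lemma \ref{approx} gives $|b_{k+1}-b_k|\le Ce(r_k)$. If $R_0$ is small and $N$ is large, it follows that $b_k\ge1/2$ as long as $r_k\ge N\sqrt\varepsilon$. Since $\int pY=0$, this implies $\omega(r_k)\ge c2^{-k\alpha}$. Take the last such $k$ and use $\omega(r_k)\le Cr_k\|\nabla u\|_{L^\infty(\Omega_{r_k})}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $p=1+(L-1)\xi_1^2$, hypothesis \eqref{H2} holds with $\kappa=1$ and $K=L$. So Proposition \ref{sharp} gives $\beta^*(n,L)\le\alpha_L/2$.

To bound $\alpha_L$, use the odd test function $Y=\max(-1,\min(1,\sqrt L\,\xi_1))$. Its gradient is at most $\sqrt L$, and is supported in a band of measure at most $C_nL^{-1/2}$ on which $p\le2$. Hence $\int p|\nabla Y|^2\le C_n\sqrt L$, whereas $\int pY^2\ge L\int\xi_1^4$. Therefore $\alpha_L\le\lambda_1(p)/(n-1)\le C_nL^{-1/2}$. The remaining assertions are Theorems \ref{thm1} and \ref{thm2}.
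\end{proof}

\begin{remark}\label{nonconvex}
Take a smooth even function $1\le p\le L$ with $p=1$ for $|\xi_1|\le1/4$ and $p=L$ for $|\xi_1|\ge1/2$. The test function $\max(-1,\min(1,4\xi_1))$ gives $\alpha(p)\le C_n/L$. The corresponding gap is $C^{1,1}$ and satisfies both bounds in \eqref{H1}. By Proposition \ref{sharp}, convexity cannot be dropped from Theorem \ref{thm1}.
\end{remark}

\end{document}
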